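\documentclass{llncs}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}

\newcommand\sideheading[1]{\medskip\noindent\textbf{#1}\ }
\newcommand\cell[1]{\langle #1 \rangle}
\newcommand\pre[1]{\overleftarrow{#1}}
\newcommand\post[1]{\overrightarrow{#1}}
\newcommand\eps{\varepsilon}
\newcommand\wsys{\mathcal{W}}
\newcommand\supp{\operatorname{supp}}

\begin{document}

\title{Unambiguous Factorisation of Regular Languages is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the problem of whether a regular language is the unambiguous product of
two languages, both different from $\{\eps\}$.  The problem is known to be
decidable if ambiguity is permitted, or if one factor is a given regular
language.  We prove that with both factors unknown it is undecidable, already
over two letters.  It is $\Pi^0_1$-complete for arbitrary factors and
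$\Sigma^0_1$-complete for regular factors.  We also construct a regular language
that has such factorisations, but none in which either factor is recursively
enumerable.
\end{abstract}

\section{Introduction}

A decomposition problem asks whether a given language can be assembled from two
others.  The basic case is concatenation: given a regular language $L$, are there
$X$ and $Y$, both different from $\{\eps\}$, whose concatenation is $L$?  This
is decidable for a simple reason.  Any solution can be enlarged to a maximal
one, and the maximal solutions are regular and finite in
number~\cite{C71,KT96,MSY02}.  For a deterministic automaton the problem is
PSPACE-complete~\cite{MNS10}.

Often one wants each word of $L$ to split in exactly one way, so that the two
parts can be recovered from the whole.  Such a product is called
\emph{unambiguous}, or \emph{orthogonal}.  It is the product used in the theory
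of codes~\cite{BPR10}, and the one under which generating functions multiply.
The argument above no longer applies, since enlarging a factor introduces
ambiguity.  Nor need the factors be regular.  For instance, $a^\ast$ is the
unambiguous product of $\{a^n \mid n \in S\}$ and $\{a^{2n} \mid n \in S\}$,
where $S$ is the set of sums of distinct powers of four~\cite{dB56}.

Anselmo and Restivo showed in 1996 that, given regular languages $X$ and $L$,
one can decide whether $L$ is the unambiguous product of $X$ and some
$Y$~\cite{AR96}.  Equations of this kind were studied further by
Anselmo~\cite{A03} and by Daley, Domaratzki and Salomaa~\cite{DDS10}.  This work
leaves two questions which, to our knowledge, have remained open.  Can one
decide whether a regular language has any non-trivial unambiguous factorisation?
And if it has one, must it have one with regular factors?

We answer both questions negatively, over a two-letter alphabet.  No algorithm
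distinguishes the regular languages that have non-trivial regular factors from
those that have no non-trivial factors at all.  Hence the problem is undecidable
for every class of factors that contains the regular languages.  We determine
its exact degree for arbitrary factors and for regular factors.  For the second
question, we give a regular language that factorises, but only into languages
that are not recursively enumerable.

The difficulty is that we have a single equation, in which each unknown occurs
once.  We exploit the fact that unambiguous products can be cancelled.  This
lets us force one part of $X$ to be a prescribed left multiple of another part,
where the multiplier may have negative coefficients.  The result has to be a
language, and this imposes inequalities between words that differ at their left
ends.  The factor $Y$ gives inequalities at the right ends, and the two kinds
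together simulate a queue.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:windows}
introduces the queue-like systems that we simulate.  Undecidability is proved in
Section~\ref{sec:main}.  Section~\ref{sec:degrees} gives the exact degrees, and
Section~\ref{sec:nonre} the language without enumerable factors.  We close with
open questions in Section~\ref{sec:conclusion}.

\sideheading{Related Work}
The unambiguous factorisations of $a^\ast$ were classified by de
Bruijn~\cite{dB56}.  Factorisations of larger free monoids are connected to
factorising codes, as explained by Anselmo, De Felice and Restivo~\cite{ADR97}.
Anselmo~\cite{A03} decides whether an unambiguous equation $L = XK + Y$, with
$K$ and $L$ regular, has a non-trivial solution.  That equation has two
unknowns, but they are not multiplied together.

Many other language equations can express computation; see Kunc's
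survey~\cite{K07b}.  In particular, Kunc showed that the largest language
commuting with a finite set need not be recursively enumerable~\cite{K07a}.  His
proof also drives a computation by modifying words at both ends, an idea that
goes back to Post's normal systems~\cite{P43}.  In a commutation equation the
two ends are accessible because the unknown occurs twice.  Here we must obtain
this access from the unambiguity of one product.

\section{Preliminaries} \label{sec:prelim}

We recall formal series and tag systems, and state the simulation of Turing
machines due to Cocke and Minsky.  The facts we use from computability theory
are in Rogers~\cite{R67}.

A \emph{series} over an alphabet $\Sigma$ is a function $S : \Sigma^\ast \to
\mathbb{R}$.  Its support $\supp S$ is the set of words with non-zero
coefficient.  Series are added and compared pointwise, and multiplied by
$(ST)(w) = \sum_{uv = w} S(u)T(v)$.  A series with $S(\eps) \neq 0$ is
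invertible.  If $S(\eps) = 0$, we write $S^\ast = \sum_{k \geq 0} S^k = (1 -
S)^{-1}$.

We identify a language with its characteristic series, so that $1 = \{\eps\}$.
\emph{From now on, all sums, products and stars are those of series.}  Thus, for
languages, $XY = L$ says that $L$ is the unambiguous product of $X$ and $Y$.

\begin{definition}[Factorisations]
    A \emph{weighted factorisation} of a non-empty language $L$ is a pair $(X,
    Y)$ of series with non-negative coefficients such that $XY = L$.  It is
    \emph{proper} if $\supp X$ and $\supp Y$ each contain a non-empty word.  It
    is a \emph{factorisation} if $X$ and $Y$ are languages, and a \emph{regular
    factorisation} if they are regular languages.
\end{definition}

A set of non-empty words is a \emph{prefix code} if none of them is a proper
prefix of another.  \emph{Suffix codes} are defined symmetrically.  If $C$ is a
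prefix code, $D$ is a suffix code and $K$ is a language, then $CK$, $KD$ and
$CKD$ are languages.

\begin{definition}[Tag Systems]
    A \emph{tag system} consists of a finite alphabet $A$ containing two
    \emph{halting letters} $\top$ and $\bot$, and a \emph{production} $\pi(a)
    \in A^+$ for each other letter $a$.  Its steps are $abt \vdash t\,\pi(a)$,
    where $a \in A \setminus \{\top, \bot\}$, $b \in A$ and $t \in A^\ast$.
\end{definition}

Our Turing machines are deterministic, have one two-way infinite tape over $\{0,
1\}$ with blank $0$, and halt by accepting or rejecting.  Configurations are
taken up to translation of the tape.

\begin{theorem}[\cite{CM64}] \label{thm:tag}
    From a Turing machine one can compute a tag system, and a computable map
    from configurations $\kappa$ to words $[\kappa] \in A^+$, such that
    \begin{itemize}
        \item if $\kappa$ has successor $\kappa'$, then $[\kappa] \vdash^+
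              [\kappa']$, and
        \item $[\kappa]$ begins with $\top$ if $\kappa$ is accepting, and with
              $\bot$ if $\kappa$ is rejecting.
    \end{itemize}
\end{theorem}

The appendix recalls the productions, so that this form of the statement can be
checked.

\section{Window Systems} \label{sec:windows}

A window system slides a window along a word, adding a block on the right and
removing a block on the left.  Its only rule is that the contents of the window
stay within a regular language.

\begin{definition}[Window Systems]
    A \emph{window system} is a tuple $\wsys = (\Gamma, C, D, W, I, H)$, where
    $\Gamma$ is a finite alphabet and
    \begin{itemize}
        \item $C \subseteq \Gamma^+$ is a finite prefix code and $D \subseteq
              \Gamma^+$ is a finite suffix code,
        \item $W \subseteq \Gamma^+$ is a regular set of \emph{windows},
        \item every word of $C$, $D$ and $W$ has length $1$ modulo $4$, and
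        \item $I, H \subseteq W$ are regular sets of \emph{initial} and
              \emph{rejecting} windows, with $I \cap H = \emptyset$ and $ID \cap
              CH = \emptyset$.
    \end{itemize}
\end{definition}

For $c \in C$, $d \in D$ and $u \in \Gamma^+$, let $\lambda(cu) = u$ and
$\rho(ud) = u$.  Since $C$ and $D$ are prefix and suffix codes, this defines two
partial functions.  We put
\[
    V = CW \cap WD \qquad \text{and} \qquad B = W + V \ .
\]
The words of $V$ are called \emph{links}.  They have length $2$ modulo $4$, so
$B$ is a language.  Each link $w$ gives a \emph{step} $\rho(w) \to \lambda(w)$
between windows.  An \emph{invariant} is a set of windows that contains $I$, is
disjoint from $H$, and is closed under steps.

\begin{lemma} \label{lem:sim}
    From a Turing machine $M$ and a non-halting configuration $\kappa_0$, one
    can compute a window system, and for each non-halting configuration $\kappa$
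    a finite set $W_\kappa \subseteq W \setminus H$, such that $I$ consists of
    one window of $W_{\kappa_0}$ and the following hold for all $u \in
    W_\kappa$.
    \begin{enumerate}
        \item The window $u$ has exactly one successor.
        \item If $M$ passes from $\kappa$ to a non-halting $\kappa'$, then $u$
              reaches a window of $W_{\kappa'}$.
        \item The window $u$ reaches $H$ iff $M$ rejects from $\kappa$.
        \item If $M$ accepts from $\kappa$, then $u$ reaches only finitely many
              windows.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Take the tag system of Theorem~\ref{thm:tag}.  Let $\Gamma$ consist of five
    copies $a_1, \ldots, a_5$ of each $a \in A$, and call $i$ the \emph{type} of
    $a_i$.  A \emph{spelling} of a word over $A$ replaces each letter $a$,
    independently, by $a_1a_2a_3a_4$ or by $a_1a_2a_3a_5$.

    Let $C$ consist of the letters of types $1$, $2$ and $3$, and the words of
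    length five whose first letter has type $4$ or $5$.  This is a prefix code.

    Next we define a partial map $h : \Gamma \to \Gamma^+$.  For this purpose
    only, let $\pi(\bot) = \bot$.  For $a \neq \top$, write $\pi(a) = bt$ with
    $b \in A$, and let $\tilde t$ be the spelling of $t$ that avoids type $5$.
    Put
    \[
        h(a_1) = b_1, \qquad h(a_2) = b_2, \qquad h(a_3) = b_3, \qquad
        h(a_4) = h(a_5) = b_5 \tilde t \ .
    \]
    Let $D$ be the set of values of $h$.  A value of length greater than one
    ends in type $4$, and type $5$ occurs only at the start of a value.  Hence
    $D$ is a suffix code.

    Suppose $z$ is a non-empty word whose length is divisible by four, and $h$
    is defined on its first letter $x$.  Then we write $\omega(z) = z\,h(x)$.
    Let $W$ be the regular set of all such words $\omega(z)$.  Let $W_\kappa$
    consist of the $\omega(z)$ where $z$ is a spelling of $[\kappa]$.  Let $I$
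    contain any one window of $W_{\kappa_0}$, and let $H$ be the set of windows
    beginning with $\bot_1$.  For non-halting $\kappa$, the word $[\kappa]$ does
    not begin with a halting letter, so $W_\kappa$ is defined and avoids $H$.  A
    word of $ID$ begins with types $1, 2$.  If a word of $CH$ begins with type
    $1$, its second letter is $\bot_1$.  Thus $ID \cap CH = \emptyset$, and we
    have a window system.

    Consider a window $\omega(z) = z\,h(x)$ where $z = cz'$ and $c \in C$, and
    let $z^+ = z'h(x)$.  A link $w$ with $\rho(w) = \omega(z)$ has the form
    $cz^+d$ with $d \in D$ and $z^+d \in W$.  As $D$ is a suffix code, $z^+d \in
    W$ holds iff $z^+d = \omega(z^+)$.  So $\omega(z)$ has the unique successor
    $\omega(z^+)$ if this is defined, and no successor otherwise.

    Now let $z$ be a spelling of $abt$, where $a$ is not a halting letter.  Four
    applications of $z \mapsto z^+$ remove $a_1$, then $a_2$, then $a_3$, and
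    then the remaining five letters of the spelling of $ab$.  Meanwhile they
    append a spelling of $\pi(a)$.  The result is a spelling of $t\,\pi(a)$.  The
    three intermediate words begin with a copy of $a$, so their windows are
    defined and lie outside $H$.

    Hence the unique sequence of steps from $u \in W_\kappa$ follows the run of
    the tag system from $[\kappa]$, using four steps for each tag step.  It
    stops if that run reaches a word beginning with $\top$, and it meets $H$ iff
    that run reaches a word beginning with $\bot$.  All four claims now follow
    from Theorem~\ref{thm:tag}. \qed
\end{proof}

\section{The Factorisation Problem} \label{sec:main}

\begin{definition}[Factorisation Problem]
    Let $\mathcal{C}$ be a class of languages.  The \emph{factorisation problem
    for $\mathcal{C}$} asks, given a deterministic finite automaton (DFA) for a
    non-empty language $L$, whether $L$ has a proper factorisation $(X, Y)$ with
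    $X, Y \in \mathcal{C}$.
\end{definition}

Our main result is the following.

\begin{theorem} \label{thm:main}
    From a Turing machine $M$ with a non-halting start configuration, one can
    compute a DFA for a non-empty language $L_M \subseteq \{0, 1\}^\ast$ such
    that
    \begin{enumerate}
        \item if $M$ accepts, then $L_M$ has a proper regular factorisation,
        \item if $M$ runs forever, then $L_M$ has a proper factorisation, and
        \item if $M$ rejects, then $L_M$ has no proper weighted factorisation.
    \end{enumerate}
    Consequently, over $\{0, 1\}$, the factorisation problem is undecidable for
    every class that contains the regular languages.
\end{theorem}

We build a language from lists of words of $B$.  A factorisation will have to
assign each one-element list to either the left or the right factor.  We arrange
that, for each link $w$, at least one of $w$ and $\rho(w)$ goes to the right,
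and at least one of $w$ and $\lambda(w)$ goes to the left.  Then if $\rho(w)$
goes to the left, so does $\lambda(w)$.  The windows on the left are therefore
closed under steps.

\subsection{Building the Language}

Fix a window system $\wsys$ and a new letter $s$.  For $w = x_1 \ldots x_k \in
\Gamma^+$, define
\[
    \cell{w} = x_1 s x_2 s \ldots s x_k, \qquad
    \pre{w} = \cell{w}\,s, \qquad
    \post{w} = s\,\cell{w} \ .
\]
We extend these maps linearly to series over $\Gamma$ with zero constant term.
For every such series $S$,
\[
    \pre{C}\cell{S} = \cell{CS} \qquad \text{and} \qquad
    \cell{S}\post{D} = \cell{SD} \ .
\]
The words $\cell{w}$ are called \emph{cells}.  A concatenation of cells has only
one decomposition into cells, found by cutting between adjacent letters of
$\Gamma$.  Hence any product of sets of cells and stars of such sets is a
language.  Also, no cell is a concatenation of two or more cells.

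\begin{definition}[$L_\wsys$]
    Take new letters $\ell_1, \ell_2, r_1, r_2$, called \emph{markers}, and let
    \[
        P = 1 + \pre{C} - \cell{V + I}, \qquad
        Q = 1 + \post{D} - \cell{V + H}, \qquad
        L_\wsys = (\ell_1 + \ell_2 P)\,\cell{B}^\ast\,(r_1 + Q r_2) \ .
    \]
\end{definition}

The series $P$ and $Q$ have negative coefficients, so this expression is not
itself a factorisation.  We first check that the negative terms cancel.

\begin{lemma} \label{lem:language}
    The series $L_\wsys$ is a regular language, and a DFA for it can be computed
    from $\wsys$.  It contains $\ell_1 r_1$ and $\ell_2 r_2$.
\end{lemma}
\begin{proof}
    Define three series over $\Gamma$, and expand them using $B = W + V$:
    \begin{align*}
        \alpha &= (1 + C)B - V - I = (W - I) + CW + CV, \\
        \beta  &= B(1 + D) - V - H = (W - H) + WD + VD, \\
        \gamma &= \alpha(1 + D) - (1 + C)(V + H) \\
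               &= (W - I - H) + (CW + WD - V - ID - CH) + CWD + CVD \ .
    \end{align*}
    In each expansion the summands, as bracketed, have different lengths modulo
    $4$.  Each summand is a regular language.  For $W - I - H$, this holds
    because $I$ and $H$ are disjoint subsets of $W$.  For the next summand, $CW +
    WD - V$ is the language $CW \cup WD$, and $ID$ and $CH$ are disjoint subsets
    of it.  The other cases are immediate.  So $\alpha$, $\beta$ and $\gamma$
    are regular languages.

    From $\cell{B}^\ast = 1 + \cell{B}\cell{B}^\ast = 1 + \cell{B}^\ast\cell{B}$
    we obtain
    \begin{align}
        P\cell{B}^\ast &= 1 + \pre{C} + \cell{\alpha}\cell{B}^\ast,
            \label{eq:left} \\
        \cell{B}^\ast Q &= 1 + \post{D} + \cell{B}^\ast\cell{\beta} \ .
            \label{eq:right}
    \end{align}
    Multiplying (\ref{eq:left}) by $Q$ and substituting (\ref{eq:right}) gives
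    \begin{align}
        P\cell{B}^\ast Q
            &= (1 + \pre{C})Q
               + \cell{\alpha}\bigl(1 + \post{D} + \cell{B}^\ast\cell{\beta}\bigr)
               \notag \\
            &= 1 + \pre{C} + \post{D} + \pre{C}\post{D} + \cell{\gamma}
               + \cell{\alpha}\cell{B}^\ast\cell{\beta} \ . \label{eq:both}
    \end{align}
    A word of $\pre{C}$ begins in $\Gamma$ and ends with $s$.  A word of
    $\post{D}$ begins with $s$.  A word of $\pre{C}\post{D}$ has exactly one
    occurrence of $ss$, which locates the cut.  So these three series are
    disjoint languages, and they contain no concatenation of cells.  Moreover,
    $\cell{\gamma}$ consists of single cells, whereas the words of
    $\cell{\alpha}\cell{B}^\ast\cell{\beta}$ have at least two.

    Thus (\ref{eq:left}), (\ref{eq:right}) and (\ref{eq:both}) are disjoint
    unions of regular languages.  The series $L_\wsys$ consists of these three
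    languages and $\cell{B}^\ast$, each enclosed in its own pair of markers.
    All four contain $\eps$, and all the constructions are effective. \qed
\end{proof}

\subsection{Invariants and Factorisations}

We now show that $L_\wsys$ has a proper factorisation iff $\wsys$ has an
invariant.  In one direction, we choose a set $E \subseteq B$ and use the
familiar device of cutting a list after its longest prefix of elements of $E$.

\begin{lemma} \label{lem:complete}
    If $\wsys$ has an invariant $J$, then $L_\wsys$ has a proper factorisation.
    If $J$ is regular, the factorisation can be chosen regular.
\end{lemma}
\begin{proof}
    Let $E = J \cup \{w \in V \mid \rho(w) \notin J\}$ and $F = B - E$.  Put
    \[
        X_1 = \cell{E}^\ast \qquad \text{and} \qquad
        Y_1 = 1 + \cell{F}\cell{B}^\ast = (1 - \cell{E})\cell{B}^\ast \ .
    \]
    These are languages, and $X_1Y_1 = \cell{B}^\ast$.  Hence
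    \[
        X = \ell_1 X_1 + \ell_2 P X_1 \qquad \text{and} \qquad
        Y = Y_1 r_1 + Y_1 Q r_2
    \]
    satisfy $XY = L_\wsys$.  It remains to show that $PX_1$ and $Y_1Q$ are
    languages.

    Let $\alpha' = (1 + C)E - V - I$ and $\beta' = F(1 + D) - V - H$.  Then
    $\alpha' \leq \alpha$ and $\beta' \leq \beta$.  We claim that both are
    non-negative.  Recall that $V$ is disjoint from $I$ and $H$.
    \begin{itemize}
        \item We have $I \subseteq J \subseteq E$.  If a link $w$ is not in $E$,
              then $\rho(w) \in J$, so $\lambda(w) \in J$ and $w \in CE$.  Thus
              $\alpha' \geq 0$.
        \item We have $H \subseteq W \setminus J \subseteq F$.  If a link $w$ is
              not in $F$, then $\rho(w) \in W \setminus J$, so $w \in FD$.  Thus
              $\beta' \geq 0$.
    \end{itemize}
    As their coefficients are integers, $\alpha'$ and $\beta'$ are languages.
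    Using $\cell{E}^\ast = 1 + \cell{E}\cell{E}^\ast$ and (\ref{eq:right}), we
    find
    \begin{align*}
        PX_1 &= 1 + \pre{C} + \cell{\alpha'}\cell{E}^\ast, \\
        Y_1Q &= Q + \cell{F}\bigl(1 + \post{D} + \cell{B}^\ast\cell{\beta}\bigr)
              = 1 + \post{D} + \cell{\beta'}
                + \cell{F}\cell{B}^\ast\cell{\beta} \ .
    \end{align*}
    These are disjoint unions of languages, as in Lemma~\ref{lem:language}.  The
    factorisation is proper since $\ell_1 \in X$ and $r_1 \in Y$.  If $J$ is
    regular, so is every language above. \qed
\end{proof}

For the converse we need only the coefficients of single cells.  We record
enough detail for use in Section~\ref{sec:nonre}.

\begin{lemma} \label{lem:sound}
    Let $(X, Y)$ be a proper weighted factorisation of $L_\wsys$.  There is a
    function $e : B \to [0, 1]$, equal to $1$ on $I$ and to $0$ on $H$, such
    that for every link $w$
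    \begin{equation} \label{eq:chain}
        e(\rho(w)) \ \leq\ 1 - e(w) \ \leq\ e(\lambda(w)) \ .
    \end{equation}
    In particular, no window of $I$ reaches $H$.  If $X$ and $Y$ are languages,
    then for all $w \in B$ we have $e(w) = X(\ell_1\cell{w}) = 1 -
    Y(\cell{w}r_1)$.
\end{lemma}
\begin{proof}
    Every word of $L_\wsys$ begins with some $\ell_i$, ends with some $r_j$, and
    has no other markers.  Since the coefficients are non-negative, $xy \in
    L_\wsys$ for all $x \in \supp X$ and $y \in \supp Y$.  Choose such $x$ and
    $y$, both non-empty.  If $\eps \in \supp X$, then $y \in L_\wsys$, so $xy$
    has some $\ell_i$ after its first position.  This is impossible.
    Symmetrically, $\eps \notin \supp Y$.  It follows that
    \[
        X = \ell_1X_1 + \ell_2X_2 \qquad \text{and} \qquad Y = Y_1r_1 + Y_2r_2
    \]
    for non-negative series $X_i$ and $Y_j$ over $\Gamma \cup \{s\}$.  Comparing
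    markers gives
    \[
        X_1Y_1 = \cell{B}^\ast, \qquad X_2Y_1 = P\cell{B}^\ast, \qquad
        X_1Y_2 = \cell{B}^\ast Q \ .
    \]
    Hence $X_1(\eps)Y_1(\eps) = 1$.  After scaling $X$ and $Y$ by reciprocal
    constants, we may assume $X_1(\eps) = Y_1(\eps) = 1$.  No scaling is needed
    if $X$ and $Y$ are languages.  Now $X_1$ and $Y_1$ are invertible, and
    cancelling them yields
    \[
        X_2 = PX_1 \qquad \text{and} \qquad Y_2 = Y_1Q \ .
    \]

    For $w \in \Gamma^+$, let $e(w) = X_1(\cell{w})$ and $f(w) = Y_1(\cell{w})$.
    Both $X_1$ and $Y_1$ are at most $X_1Y_1 = \cell{B}^\ast$, so their supports
    consist of concatenations of cells.  The coefficient of $\cell{w}$ in
    $X_1Y_1$ is therefore $e(w) + f(w)$.  Thus $e + f = 1$ on $B$, and both
    functions vanish outside $B$.  We also give them the value $0$ at an
    undefined argument.

    The coefficient of $\cell{w}$ in $\pre{C}X_1$ is $e(\lambda(w))$.  Its
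    coefficient in $\cell{V + I}X_1$ is $V(w) + I(w)$, since the word taken from
    $X_1$ must be empty.  So $X_2 \geq 0$, and symmetrically $Y_2 \geq 0$, give
    \[
        e(w) + e(\lambda(w)) \geq V(w) + I(w) \qquad \text{and} \qquad
        f(w) + f(\rho(w)) \geq V(w) + H(w) \ .
    \]
    For a link $w$, these are the two halves of (\ref{eq:chain}).  For a window
    $w$, the words $\lambda(w)$ and $\rho(w)$, if defined, have length divisible
    by four and so lie outside $B$.  Hence $e = 1$ on $I$ and $f = 1$ on $H$.
    By (\ref{eq:chain}), $e$ never decreases along a step, so $I$ cannot reach
    $H$. \qed
\end{proof}

\sideheading{Example}
Let $C = D = \Gamma = \{1, \ldots, 7\}$ and $W = \{12345, 23456, 34567\}$, with
$I = \{12345\}$.  The links are $123456$ and $234567$.  In every proper
factorisation, (\ref{eq:chain}) forces in turn
\[
    e(12345) = 1, \quad e(123456) = 0, \quad e(23456) = 1, \quad
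    e(234567) = 0, \quad e(34567) = 1 \ .
\]
If $H = \{34567\}$, this is a contradiction and $L_\wsys$ has no proper
factorisation.  If $H = \emptyset$, then Lemma~\ref{lem:complete} gives one,
with $E = W$ and $F = V$.

\subsection{Two Letters and Weighted Factors}

A binary encoding could create factorisations that cut through the code of a
letter.  Writing each code twice makes such cuts harmless.  Choose distinct
binary words $b_x$, of a common length $m$, for the letters $x$ of $\Gamma \cup
\{s, \ell_1, \ell_2, r_1, r_2\}$.  We require that $b_{\ell_1}$ and $b_{\ell_2}$
begin with different bits, and that $b_{r_1}$ and $b_{r_2}$ end with different
bits.  Let $\varphi$ be the injective morphism with $\varphi(x) = b_xb_x$,
extended linearly to series.  It maps proper factorisations of $L_\wsys$ to
proper factorisations of $\varphi(L_\wsys)$, and preserves regularity.

\begin{lemma} \label{lem:binary}
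    Let $(X, Y)$ be a proper weighted factorisation of $\varphi(L_\wsys)$.
    There are a proper weighted factorisation $(X', Y')$ of $L_\wsys$ and a word
    $t$ such that either
    \[
        Xt = \varphi(X') \text{ and } Y = t\,\varphi(Y'),
        \qquad \text{or} \qquad
        X = \varphi(X')\,t \text{ and } tY = \varphi(Y') \ .
    \]
\end{lemma}
\begin{proof}
    For all $x \in \supp X$ and $y \in \supp Y$, the word $xy$ lies in
    $\varphi(L_\wsys)$, so its length is divisible by $2m$.  Hence all words of
    $\supp X$ have the same length $j$ modulo $2m$, where $0 \leq j < 2m$.  If
    $j = 0$, both supports lie in the image of $\varphi$, and we take $t =
    \eps$.

    Suppose $j \geq m$, and fix $x \in \supp X$.  Its last $j$ bits begin the
    code of a letter, and determine that letter.  Thus every word of $\supp Y$
    begins with the remaining $2m - j$ bits of the code.  Call these bits $t$
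    and write $Y = tY''$.  Then $(Xt, Y'')$ is a weighted factorisation.  It is
    proper, since otherwise all words of $\varphi(L_\wsys)$ would end with $t$,
    whereas $\varphi(\ell_1r_1)$ and $\varphi(\ell_2r_2)$ end with different
    bits.  The first case now applies to $(Xt, Y'')$.

    If $0 < j < m$, then the first $2m - j$ bits of any $y \in \supp Y$
    determine a letter.  We argue symmetrically, using that $\varphi(\ell_1r_1)$
    and $\varphi(\ell_2r_2)$ begin with different bits. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
    Let $\wsys$ be given by Lemma~\ref{lem:sim}, and let $L_M =
    \varphi(L_\wsys)$.  A DFA for it is computable by Lemma~\ref{lem:language}.
    If $M$ does not reject, then the windows reachable from $I$ form an
    invariant, which is finite if $M$ accepts.  Lemma~\ref{lem:complete} gives
    the first two claims.  If $M$ rejects, then $I$ reaches $H$, and
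    Lemmas~\ref{lem:sound} and~\ref{lem:binary} give the third.

    An algorithm for the factorisation problem, for a class containing the
    regular languages, would therefore separate the accepting machines from the
    rejecting ones.  These two sets are recursively inseparable. \qed
\end{proof}

Since the third claim allows weights, the same argument applies to series.  It
is undecidable whether an $\mathbb{N}$-rational series in two non-commuting
variables is a product of two non-constant series with coefficients in
$\mathbb{N}$.  This remains true if the factors may have non-negative real
coefficients, and whether or not they must be rational series.

\section{The Degrees of Unsolvability} \label{sec:degrees}

A factorisation is proper if there exist non-empty words in both factors.  Read
directly, this gives only a $\Sigma^0_2$ bound.  To improve it, we show that
these words are short unless some word can be attached to $L$ any number of
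times.  In that case regular factors are available.

\begin{lemma} \label{lem:short}
    Let $L \neq \emptyset$ be accepted by a DFA with $n$ states.  Then $L$ has a
    proper factorisation iff
    \begin{enumerate}
        \item $Lw \subseteq L$ or $wL \subseteq L$ for some non-empty word $w$,
              or
        \item $L$ has a factorisation in which each factor contains a non-empty
              word of length at most $2^n$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Suppose $Lw \subseteq L$ with $w \neq \eps$.  Then $L - Lw^2$ is a language,
    and $L = (L - Lw^2)(w^2)^\ast$.  The first factor contains $zw$, where $z$
    is a shortest word of $L$, so this factorisation is proper.  The case $wL
    \subseteq L$ is symmetric.  Thus each condition is sufficient.

    Conversely, let $(X, Y)$ be proper.  Suppose that all non-empty words of $Y$
    are longer than $2^n$, and let $w$ be one of them.  Every $z \in L$ of
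    length less than $n$ must then lie in $X$, so $zw \in L$.  Each reachable
    accepting state is reached by such a $z$.  Hence $Lw \subseteq L$.  If
    instead all non-empty words of $X$ are longer than $2^n$, we apply the same
    argument to the reversal of $L$, which has a DFA with at most $2^n$ states.
    \qed
\end{proof}

\begin{theorem} \label{thm:degrees}
    Over any alphabet with at least two letters, the factorisation problem is
    $\Pi^0_1$-complete for the class of all languages, and $\Sigma^0_1$-complete
    for the class of regular languages.  The latter problem remains
    $\Sigma^0_1$-hard on inputs promised to have a proper factorisation.
\end{theorem}
\begin{proof}
    Consider arbitrary factors.  Hardness holds because $L_M$ has a proper
    factorisation iff $M$ does not reject.  For membership we use
    Lemma~\ref{lem:short}.  Its first condition is decidable.  Indeed, the words
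    $w$ with $Lw \subseteq L$ are those accepted from every reachable accepting
    state, and the other case follows by reversal.

    For the second condition, fix non-empty words $x$ and $y$ of length at most
    $2^n$.  For $k \geq 2^n$, a \emph{$k$-approximation} is a pair of sets of
    words of length at most $k$, containing $x$ and $y$ respectively, whose
    product agrees with $L$ on all words of length at most $k$.  There are
    finitely many, and they can be listed.  Truncating a $(k+1)$-approximation
    gives a $k$-approximation.  By K\"onig's lemma, a factorisation with $x \in
    X$ and $y \in Y$ exists iff there is a $k$-approximation for every $k$.
    This is a $\Pi^0_1$ condition, and there are only finitely many choices of
    $x$ and $y$.

    Now consider regular factors.  Given two DFAs, one can decide whether the
    concatenation of their languages is unambiguous and equal to $L$.  Searching
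    through all pairs shows that the problem is in $\Sigma^0_1$.

    For hardness, take any Turing machine $T$.  By the recursion theorem, we can
    compute a machine $M$ that runs two processes in parallel.  One simulates
    $T$ on the blank tape, and the other searches for a proper regular
    factorisation of $L_M$.  The machine $M$ accepts if the simulation finishes
    first, and rejects if the search finishes first.  By
    Theorem~\ref{thm:main}, it cannot reject, since the search would then have
    found a factorisation that does not exist.  In particular, $L_M$ has a
    proper factorisation.  If $T$ halts, then $M$ halts and so accepts, and
    $L_M$ has a proper regular factorisation.  If $T$ does not halt, then the
    search never finishes, and $L_M$ has none. \qed
\end{proof}

It follows that, when proper regular factorisations exist, no computable
function of $n$ bounds the number of states needed for the smallest one.

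\section{A Language Without Enumerable Factors} \label{sec:nonre}

Theorem~\ref{thm:degrees} already implies that regular factors do not always
suffice.  We now prove a stronger statement.

\begin{theorem} \label{thm:nonre}
    There is a regular language over $\{0, 1\}$ that has a proper factorisation,
    and such that in every proper factorisation neither factor is recursively
    enumerable.
\end{theorem}
\begin{proof}
    Let $K_0$ and $K_1$ be disjoint recursively enumerable sets of numbers that
    no computable set separates.  Then $K_0$ is infinite.  Let $k_0, k_1,
    \ldots$ be a computable enumeration of it without repetitions.

    We use a machine $M$ with a distinguished non-halting state.  Let $\kappa(n)$
    be the configuration in that state with $n$ in unary to the right of the
    head, and the tape otherwise blank.  From $\kappa(n)$, the machine
    enumerates $K_0$ and $K_1$ until it finds $n$.  If $n \in K_1$, it rejects.
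    If $n = k_i$, it computes $k_{i+1}$, erases everything else, and enters
    $\kappa(k_{i+1})$.  We start $M$ in $\kappa(k_0)$.  It runs forever and
    visits $\kappa(n)$ for every $n \in K_0$.  By Theorem~\ref{thm:main}, $L_M$
    has a proper factorisation.

    Suppose that some proper factorisation of $L_M$ has a recursively enumerable
    factor.  By Lemma~\ref{lem:binary}, so does some proper factorisation $(X,
    Y)$ of $L_\wsys$.  Take the function $e$ of Lemma~\ref{lem:sound}.  Its
    values are $0$ and $1$, and we can enumerate $e^{-1}(1)$ from $X$, or
    $e^{-1}(0)$ from $Y$.

    Given $u \in W_{\kappa(n)}$, we can compute the link $w$ with $\rho(w) = u$,
    and so the unique successor $v = \lambda(w)$.  We claim that we can also
    compute one true assertion from the pair
    \[
        e(u) = 0, \qquad e(v) = 1 \ .
    \]
    By (\ref{eq:chain}), we have $e(u) \leq 1 - e(w) \leq e(v)$.  If $e^{-1}(1)$
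    is enumerable, we wait until $w$ or $v$ appears in it.  If $e^{-1}(0)$ is
    enumerable, we wait until $u$ or $w$ appears in it.  In either case one of
    the two words must appear.  The first of them proves $e(u) = 0$, and the
    second proves $e(v) = 1$.

    Let $S$ be the set of $n$ for which this procedure returns $e(v) = 1$ on
    some $u \in W_{\kappa(n)}$.  It is computable, since $W_{\kappa(n)}$ is a
    finite set computable from $n$.  If $n \in K_0$, then by
    Lemma~\ref{lem:sim} some $u \in W_{\kappa(n)}$ is reachable from $I$.  It
    has $e(u) = 1$, so $n \in S$.  If $n \in K_1$, then every $u \in
    W_{\kappa(n)}$ lies outside $H$ and reaches $H$.  Its successor $v$
    therefore has $e(v) = 0$, so $n \notin S$.  Thus $S$ separates $K_0$ from
    $K_1$, a contradiction. \qed
\end{proof}

\section{Conclusions and Future Work} \label{sec:conclusion}

We have shown that unambiguous factorisation of regular languages is
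undecidable, and that the factors may have to lie outside the recursively
enumerable languages.  For ordinary concatenation, in contrast, the problem is
decidable and regular factors always suffice.

Our results need two letters, and we leave the one-letter case open.  There the
problem asks whether an ultimately periodic set of natural numbers is a
non-trivial direct sum.  The two upper bounds of Theorem~\ref{thm:degrees} hold
over every alphabet.  Hence decidability would follow if every unary regular
language with a proper factorisation had a proper regular one.

\appendix

\section{Proofs for Section~\ref{sec:prelim}}

We recall the construction of Cocke and Minsky~\cite{CM64} behind
Theorem~\ref{thm:tag}.  The letter names are local to this appendix.

Write a configuration as $(q, m, n)$.  Here $q$ comprises the state and the
scanned symbol.  The numbers $m$ and $n$ give, in binary, the tape to the left
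and right of the head, with least significant bits nearest the head.  Let
\[
    [q, m, n] = A_q x\,(a_q x)^m\,B_q x\,(b_q x)^n \ ,
\]
where $A_q$ is $\top$ for accepting $q$ and $\bot$ for rejecting $q$.

Suppose $q$ writes $\sigma$ and moves right.  The successor is $(q_i, m', n')$,
where $i = n \bmod 2$, $m' = 2m + \sigma$ and $n' = \lfloor n/2 \rfloor$.  With
fresh auxiliary letters for each $q$, take the productions
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
    A_q \mapsto Cx(cx)^\sigma & a_q \mapsto cxcx & B_q \mapsto S &
        b_q \mapsto s \\
    C \mapsto D_1D_0 & c \mapsto d_1d_0 & S \mapsto T_1T_0 &
        s \mapsto t_1t_0 \\
    D_1 \mapsto A_{q_1}x & d_1 \mapsto a_{q_1}x & T_1 \mapsto B_{q_1}x &
        t_1 \mapsto b_{q_1}x \\
    D_0 \mapsto xA_{q_0}x & d_0 \mapsto a_{q_0}x & T_0 \mapsto B_{q_0}x &
        t_0 \mapsto b_{q_0}x \ .
\end{array}
\]
The first row takes $[q, m, n]$ to $Cx(cx)^{m'}Ss^n$.  If $n$ is odd, the second
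row takes this to $D_1D_0(d_1d_0)^{m'}T_1T_0(t_1t_0)^{n'}$, and the third row
yields $[q_1, m', n']$.  If $n$ is even, the second row gives the same word
without its first letter.  The fourth row then yields $[q_0, m', n']$, since its
last step deletes the extra $x$.

For a move to the left, we first use $A_q \mapsto A'x$ and $a_q \mapsto a'x$ to
exchange the two halves of the word.  We then use the productions above with the
roles of the halves exchanged, writing the new first half in fresh letters.  Two
more productions for each $i$ move that half back to the end, in the letters
$B_{q_i}$ and $b_{q_i}$.  Any non-halting letter still without a production is
never read, and is given the production $x$.

\end{document}
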